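\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\setlist[enumerate]{label={\rm(\thethm.\arabic*)}, ref=\thethm.\arabic*}

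\title{Optimal degree bound for Fano varieties of given coindex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an $n$-dimensional Fano variety with canonical singularities which is either $\bQ$-factorial of Picard number one or toric, and let $H$ be an ample Cartier divisor with $-K_X\equiv \tau H$. We show that if $\tau\geq n+1-c$ for an integer $4\leq c\leq n$, then
\[
H^n\leq 2(s_c-1)^2,
\]
where $(s_j)=(2,3,7,43,\dots)$ is Sylvester's sequence. This bound does not depend on the dimension, and it is attained for all $n$ and $c$. As an application, we determine the Gorenstein polytopes of largest volume in each degree $c\geq 4$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{polarised Fano variety} is a pair $(X,H)$, where $X$ is a normal projective variety with $K_X$ $\bQ$-Cartier and $H$ is an ample Cartier divisor such that $-K_X\equiv \tau H$ for some $\tau>0$. If $\dim X=n$, then the numbers $\tau$, $n+1-\tau$ and $H^n$ are called its \emph{index}, \emph{coindex} and \emph{degree}. In each fixed dimension, Fano varieties with canonical singularities are bounded (see \cite{KMM92,Bir21}). Taking cones or hyperplane sections changes the dimension but preserves the coindex and the degree. So one asks how large the degree can be when only the coindex is fixed.

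For small coindex, this question belongs to the classical theory; see \cite{KO73} for coindex at most one, \cite{Fuj90} for coindex two and \cite{Muk89,Pro05} for coindex three. The classical method is to cut $X$ by members of $|H|$ until the dimension equals the coindex. However, the existence of even one such member is an instance of the Ambro--Kawamata effective non-vanishing problem, and good members are available only for small coindex (see \cite{Amb99,Flo13,Liu26}).

To state the expected answer, define \emph{Sylvester's sequence} $(s_j)$ and its partial products $(t_j)$ by
\[
t_0\coloneqq 1,\qquad s_j\coloneqq t_{j-1}+1,\qquad t_j\coloneqq s_1\cdots s_j.
\]
Thus $(s_j)_{j\geq 1}=(2,3,7,43,\dots)$ and $(t_j)_{j\geq 1}=(2,6,42,1806,\dots)$. For $H=-K_X$, the coindex equals the dimension, and B.~Nill conjectured in \cite{Nil07} that a Gorenstein canonical Fano variety of dimension $n\geq 4$ has degree at most $2t_{n-1}^2$. For toric varieties, this is a theorem of Balletti, Kasprzyk and Nill.

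\begin{thm}[\textit{cf.} \cite{BKN22}]
\label{t.BKN}
Let $X$ be a toric Fano variety of dimension $n\geq 4$ with canonical singularities. Then $(-K_X)^n\leq 2t_{n-1}^2$.
\end{thm}

Beyond the toric case, sharp volume bounds for Gorenstein Fano fourfolds of Picard number one were recently obtained by P.~Bie and Z.~Yu in \cite{BY26}. Our main result gives the optimal bound for every integer $c\geq 4$ bounding the coindex, in all dimensions at once and without assuming that $X$ is Gorenstein.

\begin{thm}[\textit{cf.} Theorems~\ref{t.rho=1} and~\ref{t.toric}]
\label{t.main}
Let $4\leq c\leq n$ be integers. Let $(X,H)$ be an $n$-dimensional polarised Fano variety with canonical singularities and coindex at most $c$. Assume that $X$ is either $\bQ$-factorial of Picard number one or toric. Then
\[
H^n\leq 2t_{c-1}^2.
\]
For all $n$ and $c$, equality holds for
\begin{equation}
\label{eq.example}
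X=\bP\Bigl(1,1,\frac{d}{s_{c-1}},\dots,\frac{d}{s_1},\underbrace{d,\dots,d}_{n-c}\Bigr),\qquad H=\sO_X(d),\qquad d\coloneqq 2t_{c-1}.
\end{equation}
\end{thm}

For instance, the largest degree in coindex four is $3528$, whatever the dimension. The special case $c=n$ gives Nill's conjecture for $\bQ$-factorial varieties of Picard number one.

Theorem~\ref{t.main} has an application to Ehrhart theory. An $n$-dimensional lattice polytope $P$ is called \emph{Gorenstein of degree $c$} if $(n+1-c)P$ is a translate of a reflexive polytope; then $c$ is the degree of its $h^*$-polynomial. Proving a conjecture of V.~Batyrev \cite{Bat06}, Haase, Nill and Payne showed in \cite{HNP09} that the normalised volume $\Vol(P)$ is bounded in terms of $c$. Gorenstein polytopes of degree two are classified in \cite{BJ10}. If $P$ is integrally closed, then it has the same volume as a reflexive polytope of dimension $c$ by \cite{BR07}, so Theorem~\ref{t.BKN} applies. We obtain the optimal bound without this hypothesis.

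\begin{thm}
\label{t.polytope}
Let $P$ be a Gorenstein polytope of degree $c\geq 4$ and of arbitrary dimension. Then
\[
\Vol(P)\leq 2t_{c-1}^2.
\]
Equality holds if and only if $P$ is unimodularly equivalent to an iterated lattice pyramid over the simplex $\conv(0,s_1e_1,\dots,s_{c-1}e_{c-1},2t_{c-1}e_c)$.
\end{thm}

The proof of Theorem~\ref{t.main} uses no members of $|H|$. Let $\mu_1\geq\dots\geq\mu_n$ be the Harder--Narasimhan slopes of the tangent sheaf $\sT_X$, normalised so that their sum is $\tau$. A term of rank $r<n$ of the Harder--Narasimhan filtration is an algebraically integrable foliation, and we estimate the degree $V$ of its general leaf from both sides:
\begin{equation}
\label{eq.twosides}
\frac{1}{\mu_{r+1}+\dots+\mu_n}\leq V\leq \frac{1}{\mu_1\cdots\mu_r}.
\end{equation}
The upper bound comes from a filtration by jets along the leaves (see Section~\ref{s.leaves}). For varieties with semi-stable tangent bundle, differential operators and jets were used to bound the degree by Ran--Clemens \cite{RC00} and Lyu--Zhang \cite{LZ26}. In Picard number one, the lower bound holds because the closures of the leaves have to meet (see Section~\ref{s.rho=1}). H.~Liu and J.~Liu used this phenomenon for foliations of rank one in \cite{LL25a}, and of codimension one in \cite[Lemma~3.2]{LL25b}, to prove Kawamata--Miyaoka-type inequalities; we need a quantitative form of it in every rank. In the toric case the leaves may be disjoint, and we argue by convexity instead (see Section~\ref{s.toric}). Eliminating $V$ from \eqref{eq.twosides} gives inequalities of the same shape as the product--sum inequalities for lattice simplices in \cite{Ave12,AKN15}, and these lead to Sylvester's sequence.

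For manifolds, the same estimates give a much smaller bound (see Section~\ref{s.factorial}).

\begin{thm}
\label{t.smooth}
Let $X$ be a Fano manifold of dimension $n\geq 2$ and Picard number one, and let $H$ be the ample generator of its Picard group. If $(X,H)$ has coindex $c\geq 1$, then $H^n<e\,c^c$.
\end{thm}

A Fano manifold of coindex $c$ and Picard number at least two has dimension at most $2c$ by \cite{Wis90}. Hence Theorem~\ref{t.smooth} and \cite{KMM92} bound the degree of every Fano manifold in terms of its coindex.

We close with the limits of these results. Theorem~\ref{t.main} fails for klt singularities: the variety $\bP(1^4,d^{n-3})$, polarised by $\sO(d)$, has coindex $4-4/d$ and degree $d^3$. We do not treat non-toric varieties whose class group has rank greater than one, so Nill's conjecture is not proved here in full generality. Moreover, the equality case is classified only for toric varieties.

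\section{Preliminaries}

All varieties are irreducible and defined over $\bC$. We follow \cite{KM98} for singularities and \cite{CLS11} for toric varieties. An open subset is \emph{big} if its complement has codimension at least two. In this section and the next one, $X$ is a normal projective variety of dimension $n\geq 2$, and $H$ is an ample Cartier divisor on $X$.

\subsection{Slopes}

For a torsion-free coherent sheaf $\sE$ on a big open subset of $X$, we put
\[
\deg\sE\coloneqq \frac{c_1(\sE)\cdot H^{n-1}}{H^n}.
\]
So $\deg\sO_X(H)=1$, and $\deg\sT_X=\tau$ if $-K_X\equiv\tau H$. Semi-stability always refers to this degree. If $\sE$ has rank $r$, its \emph{slopes} $\mu_1\geq\dots\geq\mu_r$ are the slopes of the graded pieces of its Harder--Narasimhan filtration, each repeated as many times as the rank of the piece. Their sum is $\deg\sE$. On a big open subset, duals, tensor products and symmetric powers of semi-stable vector bundles are semi-stable; see \cite[Sections~3.1 and~3.2]{HL10}.

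\subsection{Foliations}
\label{ss.foliations}

A \emph{foliation} is a non-zero saturated subsheaf $\sF\subset\sT_X$ which is stable under the Lie bracket. Its canonical class is $K_{\sF}\coloneqq -c_1(\sF)$. It is \emph{algebraically integrable} if its general leaf is open in its Zariski closure $\Lambda$. In this case, if $\sF$ has rank $r$, we put
\[
V(\sF)\coloneqq H^r\cdot\Lambda\in\bZ_{>0},\qquad \sigma(\sF)\coloneqq \deg(\sT_X/\sF).
\]

\begin{lem}
\label{l.integrable}
Let $\sF$ be a non-zero term of the Harder--Narasimhan filtration of $\sT_X$. If its slopes are positive, then $\sF$ is an algebraically integrable foliation.
\end{lem}

\begin{proof}
We may assume that $\sF$ has rank $r<n$. The Lie bracket induces an $\sO_X$-linear map $\wedge^2\sF\to\sT_X/\sF$, which vanishes since $2\mu_r>\mu_r>\mu_{r+1}$. By the Mehta--Ramanathan theorem, $\sF$ is ample on a general complete intersection curve of large degree, along which both $X$ and $\sF$ are regular. The leaves meeting such a curve are algebraic by \cite{BM16} (see also \cite[Theorem~1]{KST07}).
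\end{proof}

Let $\sF$ be algebraically integrable. Take a resolution $B$ of the closure of the set of general leaf closures in the Hilbert scheme of $X$, and pull back the universal family. This gives the \emph{family of leaves}
\[
B\xleftarrow{\ p\ }U\xrightarrow{\ \nu\ }X.
\]
Here $B$ is smooth and projective, $U\subset B\times X$ is a variety, $p$ is flat with integral general fibre $\Lambda$, and $\nu$ is birational. As $X$ is normal, $\nu$ is an isomorphism over a big smooth open subset $X^\circ\subset X$, which we also regard as a subset of $U$. For $\sF=\sT_X$, the base $B$ is a point.

\subsection{Sylvester's sequence}

Fix integers $4\leq c\leq n$, put $i\coloneqq n+1-c$, and consider the non-increasing sequence
\begin{equation}
\label{eq.y}
(y_1,\dots,y_n)\coloneqq \Bigl(\underbrace{1,\dots,1}_{i-1},\frac1{s_1},\dots,\frac1{s_{c-1}},\frac1{t_{c-1}}\Bigr).
\end{equation}
As $1/t_{j-1}=1/s_j+1/t_j$, its tail sums $\eta_m\coloneqq y_{m+1}+\dots+y_n$ satisfy
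\[
\eta_m=i-m\quad(0\leq m\leq i-1),\qquad \eta_m=y_1\cdots y_m=\frac1{t_{m-i+1}}\quad(i-1\leq m\leq n-1).
\]
For sequences with sum one, inequalities of the following kind are used in \cite{AKN15}. The induction in our proof adapts an argument of K.~Soundararajan \cite{Sou05}.

\begin{lem}
\label{l.numerical}
Let $x_1\geq\dots\geq x_n>0$ be real numbers with $x_1+\dots+x_n\geq i$. Assume that
\[
x_1\cdots x_m\leq\min\{1,\,x_{m+1}+\dots+x_n\}
\]
for every $1\leq m<n$ such that $x_m>x_{m+1}$.
\begin{enumerate}
\item\label{i.product} We have $x_1\cdots x_n\geq 1/t_{c-1}^2$, with equality only if $x_j=y_j$ for all $j$.
\item\label{i.equal} If $x_{n-1}=x_n$, then $x_1\cdots x_n\geq 1/(4t_{c-2}^3)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\sigma_m\coloneqq x_{m+1}+\dots+x_n$ and $\Pi_m\coloneqq x_1\cdots x_m$. Call $m$ a \emph{jump} if $x_m>x_{m+1}$. Let $r$ be the last jump, with $r=0$ if there is none.

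\textit{Step 1. We have $\sigma_m\geq\eta_m$ for $0\leq m\leq r$.} This holds for $m=0$, so assume $r>0$. The hypothesis at the first jump gives $x_1\leq 1$, which proves the claim for $m\leq i-1$. The function $m\mapsto\sigma_m-\Pi_m$ is non-negative at $0$ and at the jumps, and it is concave between two consecutive such indices. So $\sigma_m\geq\Pi_m$ for all $m\leq r$.

Let $i\leq m\leq r$, and argue by induction on $m$. If $\Pi_m\geq\eta_m$, we are done. Otherwise $\prod_{j\leq m}(x_j/y_j)<1$. Choose $0\leq l\leq m$ maximising $\prod_{j\leq l}(x_j/y_j)$. Then $l<m$, and the sums $\sum_{l<j\leq k}\log(y_j/x_j)$ are non-negative for $l<k\leq m$. Since $(x_j)$ is non-increasing, summation by parts yields
\[
\sum_{l<j\leq m}(y_j-x_j)\geq\sum_{l<j\leq m}x_j\log\frac{y_j}{x_j}\geq 0.
\]
Thus $\sigma_m-\eta_m\geq\sigma_l-\eta_l\geq 0$.

\textit{Step 2. We have $\sigma_m\geq\eta_m$ for $r<m<n$.} Indeed, as $(y_j)$ is non-increasing,
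\[
\frac{\sigma_m}{n-m}=\frac{\sigma_r}{n-r}\geq\frac{\eta_r}{n-r}\geq\frac{\eta_m}{n-m}.
\]

\textit{Step 3. Conclusion.} Let $z_1,\dots,z_n$ be positive numbers whose tail sums $\zeta_m$ satisfy $\zeta_m\leq\sigma_m$ for $0\leq m<n$. With the convention $1/x_0\coloneqq 0$, we have
\[
\sum_{j=1}^n\log\frac{x_j}{z_j}\geq\sum_{j=1}^n\frac{x_j-z_j}{x_j}=\sum_{m=0}^{n-1}(\sigma_m-\zeta_m)\Bigl(\frac1{x_{m+1}}-\frac1{x_m}\Bigr)\geq 0,
\]
and the first inequality is strict unless $x_j=z_j$ for all $j$. Taking $z_j=y_j$ gives~\eqref{i.product}. If $x_{n-1}=x_n$, then $\sigma_{n-1}=\sigma_{n-2}/2\geq\eta_{n-2}/2$. So we may take $z_j=y_j$ for $j\leq n-2$ and $z_{n-1}=z_n=1/(2t_{c-2})$, which gives~\eqref{i.equal}.
\end{proof}

\section{Degree of the leaves}
\label{s.leaves}

Here we establish the upper bound in \eqref{eq.twosides} and reduce Theorem~\ref{t.main} to the lower bound.

\begin{thm}
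\label{t.leaves}
Let $\sF$ be an algebraically integrable foliation of rank $r$ on $X$ whose slopes $\mu_1,\dots,\mu_r$ are positive.
\begin{enumerate}
\item\label{i.proper} If $r<n$, then $V(\sF)\,\mu_1\cdots\mu_r\leq 1$.
\item\label{i.full} If $r=n$, then $H^n\,\mu_1\cdots\mu_n\leq(1+1/n)^n<e$.
\end{enumerate}
\end{thm}

\subsection{Direct images}

Consider the family of leaves of $\sF$, and write $L\coloneqq\nu^*H$ and $V\coloneqq V(\sF)$. The divisor $L$ is nef and $p$-ample. So for $m\gg 0$ the sheaf $\sW_m\coloneqq p_*\sO_U(mL)$ is locally free, with general fibre $H^0(\Lambda,mH|_\Lambda)$ and rank
\[
N_m=\frac{V}{r!}m^r+O(m^{r-1}).
\]
Let $\sV_m$ be the restriction of $p^*\sW_m$ to $X^\circ$. If $r=n$, then $\sV_m$ is trivial. If $r<n$, then it has positive degree, which accounts for the better constant in~\eqref{i.proper}. A related lower bound for the slopes of direct images is proved in \cite[Theorem~1.4]{XZ26}.

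\begin{lem}
\label{l.directimage}
If $r<n$, then
\[
\lim_{m\to\infty}\frac{\deg\sV_m}{mN_m}\geq\frac1{r+1}.
\]
\end{lem}

\begin{proof}
Put $M\coloneqq p_*(L^{r+1})$. By the Riemann--Roch theorem \cite[Theorem~18.3]{Ful98}, the class $c_1(\sW_m)$ is a polynomial in $m$ of the form $m^{r+1}M/(r+1)!+O(m^r)$. So the limit equals
\[
\frac{p^*M\cdot L^{n-1}}{(r+1)VH^n}.
\]
The scheme $U\times_BU$ is flat over $B$ with integral generic fibre, so it is a projective variety of dimension $n+r$. Let $L_1$ and $L_2$ be the two pull-backs of $L$ to it. By flat base change and the projection formula, we have
\[
L_1^r\cdot L_2^n=L_1^n\cdot L_2^r=VH^n,\qquad L_1^{r+1}\cdot L_2^{n-1}=p^*M\cdot L^{n-1}.
\]
As $L_1$ and $L_2$ are nef, the Khovanskii--Teissier inequality (see \cite[Section~1.6]{Laz04}) gives
\[
(L_1^{r+1}\cdot L_2^{n-1})^{n-r}\geq(L_1^n\cdot L_2^r)(L_1^r\cdot L_2^n)^{n-r-1}.
\]
Hence $p^*M\cdot L^{n-1}\geq VH^n$.
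\end{proof}

\subsection{Proof of Theorem~\ref{t.leaves}}

After shrinking the big open subset $X^\circ$, we may assume that $\sF$ and the terms of its Harder--Narasimhan filtration are subbundles of $\sT_{X^\circ}$. For $\alpha\in\bR^r$, write $\mu\cdot\alpha\coloneqq\sum_j\mu_j\alpha_j$.

\begin{lem}
\label{l.jets}
For $m\gg 0$, there is a subset $\Gamma_m\subset\bZ_{\geq 0}^r$ with $N_m$ elements such that
\[
\deg\sV_m\leq\sum_{\alpha\in\Gamma_m}(m-\mu\cdot\alpha).
\]
\end{lem}

\begin{proof}
Write $\sV\coloneqq\sV_m$, and let $\ev\colon\sV\to\sO_{X^\circ}(mH)$ be the evaluation map. A local section $\xi$ of $\sF$ kills the functions pulled back from $B$. So it acts on $\sV$ by $\nabla_\xi(g\,p^*w)\coloneqq\xi(g)\,p^*w$, and $[\nabla_\xi,\nabla_{\xi'}]=\nabla_{[\xi,\xi']}$. Let $\sV^a\subset\sV$ consist of the local sections $s$ such that
\[
\ev(\nabla_{\xi_1}\cdots\nabla_{\xi_b}s)=0
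\]
for all $0\leq b<a$ and all local sections $\xi_1,\dots,\xi_b$ of $\sF$. For $s$ in $\sV^a$, the expression $\ev(\nabla_{\xi_1}\cdots\nabla_{\xi_a}s)$ is $\sO_X$-linear in $s$ and in each $\xi_j$, and it is symmetric in the $\xi_j$, because all the error terms involve fewer than $a$ derivatives. By induction, the $\sV^a$ are saturated coherent subsheaves, and we have injections
\begin{equation}
\label{eq.graded}
\sV^a/\sV^{a+1}\longrightarrow\Sym^a\sF^*\otimes\sO_{X^\circ}(mH).
\end{equation}
The decreasing sequence $(\sV^a)$ therefore stabilises at a subsheaf $\sV^\infty\subset\ker(\ev)$ which is preserved by $\nabla$. Along a small analytic open subset of a general leaf, $(\sV,\nabla)$ is the trivial flat bundle with fibre $H^0(\Lambda,mH|_\Lambda)$. There $\sV^\infty$ is given by a constant subspace, whose elements vanish on that open subset. As $\Lambda$ is integral, we get $\sV^\infty=0$.

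Let $\sG_1,\dots,\sG_l$ be the graded pieces of the Harder--Narasimhan filtration of $\sF$, and divide the $r$ coordinates into $l$ blocks accordingly. The target of \eqref{eq.graded} has a filtration whose graded pieces are the semi-stable bundles
\[
\Sym^{a_1}\sG_1^*\otimes\dots\otimes\Sym^{a_l}\sG_l^*\otimes\sO_{X^\circ}(mH),\qquad a_1+\dots+a_l=a.
\]
The rank of such a bundle is the number of $\alpha\in\bZ_{\geq 0}^r$ with block sums $a_1,\dots,a_l$, and its slope is $m-\mu\cdot\alpha$ for each of these $\alpha$. The induced graded piece of $\sV^a/\sV^{a+1}$ is a subsheaf of it, say of rank $k$, and so has degree at most $k(m-\mu\cdot\alpha)$. We put $k$ of these vectors $\alpha$ into $\Gamma_m$. Summing over all the pieces proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.leaves}]
Put $\Pi\coloneqq\mu_1\cdots\mu_r$. The union of the cubes $\alpha+[0,1]^r$ for $\alpha\in\Gamma_m$ has volume $N_m$. Among the subsets of $\bR_{\geq 0}^r$ of this volume, the integral of $\mu\cdot x$ is smallest for the simplex $\{\mu\cdot x\leq(r!\,N_m\Pi)^{1/r}\}$. Thus
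\[
\frac1{N_m}\sum_{\alpha\in\Gamma_m}\mu\cdot\alpha+\frac{\deg\sF}{2}\geq\frac r{r+1}(r!\,N_m\Pi)^{1/r}.
\]
Together with Lemma~\ref{l.jets}, this gives
\[
\lim_{m\to\infty}\frac{\deg\sV_m}{mN_m}\leq 1-\frac r{r+1}(V\Pi)^{1/r}.
\]
The left-hand side is at least $1/(r+1)$ if $r<n$ by Lemma~\ref{l.directimage}, and it is zero if $r=n$. Both statements follow.
\end{proof}

\subsection{A criterion}

Let $\mu_1\geq\dots\geq\mu_n$ now denote the slopes of $\sT_X$.

\begin{prop}
\label{p.criterion}
Let $4\leq c\leq n$ be an integer. Assume that $\mu_n>0$, that $\deg\sT_X\geq n+1-c$, and that
\begin{equation}
\label{eq.key}
\sigma(\sF)\,V(\sF)\geq 1
\end{equation}
for every term $0\neq\sF\subsetneq\sT_X$ of the Harder--Narasimhan filtration. Then $H^n\leq 2t_{c-1}^2$. If equality holds, then $(\mu_j)$ is the sequence \eqref{eq.y}, and \eqref{eq.key} is an equality for every such $\sF$.
\end{prop}

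\begin{proof}
The terms $\sF$ are algebraically integrable by Lemma~\ref{l.integrable}, and their ranks are the integers $r$ with $\mu_r>\mu_{r+1}$. By~\eqref{i.proper} and \eqref{eq.key}, we have
\begin{equation}
\label{eq.productsum}
\mu_1\cdots\mu_r\leq\frac1{V(\sF)}\leq\min\{1,\,\mu_{r+1}+\dots+\mu_n\}.
\end{equation}
So Lemma~\ref{l.numerical} applies to $(\mu_j)$. If $\mu_{n-1}=\mu_n$, then~\eqref{i.full} and~\eqref{i.equal} give
\[
H^n<4e\,t_{c-2}^3<2t_{c-2}^4<2t_{c-1}^2,
\]
because $t_{c-2}\geq 6>2e$.

If $\mu_{n-1}>\mu_n$, let $\sF$ be the term of rank $n-1$. The base $B$ of its family of leaves is a curve, and $dp$ induces a non-zero map $\sT_X/\sF\to p^*\sT_B$ over $X^\circ$. As $\sT_B$ has degree at most two on $B$, we get $\mu_nH^n\leq 2V(\sF)$. Then \eqref{eq.productsum} and~\eqref{i.product} yield
\[
H^n\leq\frac{2V(\sF)}{\mu_n}\leq\frac2{\mu_1\cdots\mu_n}\leq 2t_{c-1}^2.
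\]
If equality holds, then $\mu_j=y_j$ for all $j$ by~\eqref{i.product}. In this case $\mu_1\cdots\mu_r=\mu_{r+1}+\dots+\mu_n$ whenever $\mu_r>\mu_{r+1}$, so the last assertion follows from \eqref{eq.productsum}.
\end{proof}

\section{Case \texorpdfstring{$\rho(X)=1$}{rho(X)=1}}
\label{s.rho=1}

We now prove the first half of Theorem~\ref{t.main}.

\begin{thm}
\label{t.rho=1}
Let $4\leq c\leq n$ be integers. Let $(X,H)$ be an $n$-dimensional polarised Fano variety of coindex at most $c$ such that $X$ is $\bQ$-factorial and canonical with $\rho(X)=1$. Then $H^n\leq 2t_{c-1}^2$.
\end{thm}

\subsection{Base locus of the leaves}

Let $X$ be $\bQ$-factorial, and let $\sF$ be an algebraically integrable foliation of rank $r<n$. Let $Y\to U$ be a resolution of its family of leaves, with induced morphisms $\pi\colon Y\to X$ and $\varphi\colon Y\to B$. Denote by $F$ a general fibre of $\varphi$ and by $\sG$ the foliation defined by $\varphi$. Write
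\begin{equation}
\label{eq.discrepancies}
K_Y=\pi^*K_X+\sum_Ea_EE,\qquad K_{\sG}=\pi^*K_{\sF}-\sum_Ed_EE,
\end{equation}
where $E$ runs over the $\pi$-exceptional prime divisors, and put
\[
\delta_E\coloneqq E\cdot(\pi^*H)^{r-1}\cdot F\in\bZ_{\geq 0}.
\]
The next lemma is in the spirit of the modifications constructed in \cite{ACSS21}; we give a direct local proof.

\begin{lem}
\label{l.dicritical}
If $\delta_E>0$, then $d_E\geq 1$.
\end{lem}

\begin{proof}
By assumption, $E$ dominates $B$, and $E\to X\times B$ is generically finite onto its image. Choose an affine open subset $X_0\subset X$ meeting $\pi(E)$ on which a multiple of $K_{\sF}$ is trivial. We can find regular functions $z=(z_1,\dots,z_{r-1})$ on $X_0$ and local coordinates $b=(b_1,\dots,b_{n-r})$ on $B$ such that $(z,b)$ is a coordinate system on $E$ at a general point. If $u$ is a local equation of $E$, then $(z,b,u)$ is a coordinate system on $Y$, and $\partial_{z_1}\wedge\dots\wedge\partial_{z_{r-1}}\wedge\partial_u$ generates $\det\sG$.

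Let $X'\to X_0$ be a connected component of the cyclic cover associated to $K_{\sF}$. It is \'etale in codimension one, and the determinant of the induced foliation on $X'$ is generated by an $r$-vector field $\omega$ on the smooth locus. As $X'$ is normal, the formula
\[
\xi(g)\coloneqq\omega(dz_1,\dots,dz_{r-1},dg)
\]
defines a derivation of the coordinate ring $A$ of $X'$.

Let $Y'$ be the normalisation of $\pi^{-1}(X_0)$ in the function field of $X'$, and let $\pi'\colon Y'\to X'$ be the induced birational morphism. Let $E'\subset Y'$ be a prime divisor over $E$, with ramification index $q$. It is $\pi'$-exceptional. Near a general point of $E'$, we have analytic coordinates $(z,b,w)$ with $u=w^q$. By the definition of $d_E$, the derivation $\xi$ is a unit times $w^{qd_E}\partial_u$. Hence it is a unit times $w^{1-l}\partial_w$, where $l\coloneqq q(1-d_E)$ is an integer.

Suppose that $d_E<1$, so that $l\geq 1$. After multiplying $w$ by a unit, we may assume that $\xi(w^l)=1$. Expand an element $g\in A$ as $g=\sum_{j\geq 0}g_j(z,b)w^j$. For every $k\geq 0$, the function
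\[
\xi^k(g)=\sum_{j\geq 0}\frac jl\Bigl(\frac jl-1\Bigr)\cdots\Bigl(\frac jl-k+1\Bigr)g_j(z,b)\,w^{j-kl}
\]
belongs to $A$, so it has no pole along $E'$. It follows that $g_j=0$ unless $l$ divides $j$, and that $k!\,g_{kl}=\xi^k(g)|_{E'}$. Thus every $g_j$ is constant on the fibres of $E'\to X'$. In other words, the point $\pi'(z,b,w)$ depends only on $w$ and on $\pi'(z,b,0)$. Since $\dim\pi'(E')\leq n-2$, this contradicts the birationality of $\pi'$.
\end{proof}

\begin{prop}
\label{p.rho=1}
Assume that $X$ is $\bQ$-factorial and canonical with $\rho(X)=1$. Then every algebraically integrable foliation $\sF\subsetneq\sT_X$ satisfies $\sigma(\sF)V(\sF)\geq 1$.
\end{prop}

\begin{proof}
Let $D$ be a general very ample divisor on $B$. Then $\pi_*\varphi^*D$ is a non-zero effective divisor, so it is ample. Hence the $\pi$-exceptional divisor $\pi^*\pi_*\varphi^*D-\varphi^*D$ has positive intersection with $(\pi^*H)^{r-1}\cdot F$. Therefore $\delta_E\geq 1$ for at least one $E$.

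As $\rho(X)=1$, we have $K_{\sF}-K_X\equiv\sigma(\sF)H$. Both $K_Y$ and $K_{\sG}$ restrict to $K_F$ on $F$. So \eqref{eq.discrepancies} gives
\[
\sigma(\sF)V(\sF)=\pi^*(K_{\sF}-K_X)\cdot(\pi^*H)^{r-1}\cdot F=\sum_E(a_E+d_E)\delta_E.
\]
Here $a_E\geq 0$ as $X$ is canonical, and $d_E\geq 1$ whenever $\delta_E\neq 0$ by Lemma~\ref{l.dicritical}. Thus the sum is at least one.
\end{proof}

\subsection{Proof of Theorem~\ref{t.rho=1}}

It remains to see that the slopes of $\sT_X$ are positive. This is known (see \cite[Proposition~3.6]{LL25a}), and it also follows from the above.

\begin{lem}
\label{l.positive}
Let $(X,H)$ be a polarised Fano variety such that $X$ is $\bQ$-factorial and canonical with $\rho(X)=1$. Then the slopes of $\sT_X$ are positive.
\end{lem}

\begin{proof}
As $\deg\sT_X>0$, there is a largest non-zero term $\sF$ of the Harder--Narasimhan filtration with positive slopes. It is algebraically integrable by Lemma~\ref{l.integrable}. If $\sF\neq\sT_X$, then $\sigma(\sF)\leq 0$, which contradicts Proposition~\ref{p.rho=1}.
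\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rho=1}]
We have $\deg\sT_X=\tau\geq n+1-c$. The other hypotheses of Proposition~\ref{p.criterion} hold by Lemmas~\ref{l.positive} and~\ref{l.integrable} and Proposition~\ref{p.rho=1}.
\end{proof}

\section{Toric case}
\label{s.toric}

For toric varieties, the Picard number can be arbitrary, and we also describe the equality case.

\begin{thm}
\label{t.toric}
Let $4\leq c\leq n$ be integers. Let $(X,H)$ be an $n$-dimensional polarised Fano variety of coindex at most $c$ such that $X$ is toric and canonical. Then $H^n\leq 2t_{c-1}^2$. Equality holds if and only if the polytope of $(X,H)$ is unimodularly equivalent to that of \eqref{eq.example}.
\end{thm}

\subsection{Geometry of the polytope}

Let $N$ and $M$ be the lattices of one-parameter subgroups and of characters. We call the primitive generators $v\in N$ of the rays of the fan simply \emph{rays}, and we denote by $D_v$ the corresponding divisors. Since $-K_X\equiv\tau H$, the lattice polytope of $H$ is a translate of
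\[
P\coloneqq\{x\in M_{\bR}\mid\langle x,v\rangle\geq-1/\tau\text{ for all rays }v\}.
\]
The log discrepancy of the divisor given by a primitive vector $u\in N$ is $-\tau\min_P\langle\cdot,u\rangle$. As $X$ is canonical, we get
\begin{equation}
\label{eq.canonical}
\min_{x\in P}\,\langle x,u\rangle\leq-1/\tau\quad\text{for all }u\in N\setminus\{0\}.
\end{equation}
On an affine space parallel to a rational subspace, $\vol$ denotes the Lebesgue measure for which the lattice has covolume one, and $\Vol\coloneqq k!\vol$ in dimension $k$. So $H^n=\Vol(P)$ and $D_v\cdot H^{n-1}=\Vol(P_v)$, where $P_v$ is the facet with inner normal $v$.

For a subspace $W\subset N_{\bC}$, let $\sF_W\subset\sT_X$ be the saturation of the subsheaf generated by the invariant vector fields in $W$. At a general point of $D_v$, the map $W\otimes\sO_X\to\sT_X$ is a subbundle if $v\notin W$, and its top exterior power vanishes to order one if $v\in W$. Hence
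\begin{equation}
\label{eq.toricc1}
c_1(\sF_W)=\sum_{v\in W}D_v,\qquad c_1(\sT_X/\sF_W)=\sum_{v\notin W}D_v.
\end{equation}

\begin{lem}
\label{l.toricHN}
The slopes of $\sT_X$ are positive, and every term of its Harder--Narasimhan filtration is of the form $\sF_W$, where $W$ is spanned by rays.
\end{lem}

\begin{proof}
By uniqueness, each term is invariant under the torus, so it is of the form $\sF_W$. The rays span $N_{\bC}$, so the last graded piece has positive degree by \eqref{eq.toricc1}. This proves the first statement. Let $W'$ be the span of the rays contained in $W$. Then $\sF_W/\sF_{W'}$ is torsion-free of degree zero. As the slopes of $\sF_W$ are positive, we get $W'=W$.
\end{proof}

Let $W$ be spanned by rays and of dimension $0<r<n$. Denote by $P_W$ the image of $P$ in $M_{\bR}/W^\perp$. It is a translate of a lattice polytope for the lattice dual to $N\cap W$. The general leaves of $\sF_W$ are orbits of the subtorus with Lie algebra $W$, so
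\[
V(\sF_W)=\Vol(P_W).
\]

\subsection{Two convexity estimates}

For a facet $G$ of a lattice polytope, let $\ell_G$ be the lattice distance from $G$. We call the maximum of $\ell_G$ on the polytope the \emph{height} over $G$.

\begin{lem}
\label{l.barycentre}
Let $Q$ be an $r$-dimensional lattice polytope with barycentre $b$, and let $G$ be a facet of $Q$. Then
\[
(r+1)\ell_G(b)\leq\Vol(Q).
\]
If equality holds, then $Q$ is a simplex of height $\Vol(Q)$ over $G$.
\end{lem}

\begin{proof}
This is clear for $r=1$, so let $r\geq 2$. Put $V\coloneqq\Vol(Q)$, and let $w$ be the height over $G$. As $Q$ contains a pyramid over $G$ of height $w$, we have $w\leq V$. For $x\geq 0$, put
\[
h(x)\coloneqq(r-1)!\vol(Q\cap\{\ell_G=x\}),\qquad h_0(x)\coloneqq\max\{1-x/V,\,0\}^{r-1}.
\]
Both functions have integral $V/r$. By the Brunn--Minkowski inequality, $h^{1/(r-1)}$ is concave on $[0,w]$. Moreover, $h(0)=\Vol(G)\geq 1=h_0(0)$. So there is an $x_0$ such that $h\geq h_0$ on $[0,x_0]$ and $h\leq h_0$ on $(x_0,\infty)$. Then $\int(x-x_0)(h-h_0)\,dx\leq 0$, and therefore
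\[
\ell_G(b)=\frac rV\int xh(x)\,dx\leq\frac rV\int xh_0(x)\,dx=\frac V{r+1}.
\]
If equality holds, then $h=h_0$, so $\Vol(G)=1$ and $w=V$. Then $G$ is a simplex, and $Q$ coincides with the pyramid above.
\end{proof}

We will also use Berwald's inequality \cite{Ber47}: if $g\geq 0$ is a concave function on an $r$-dimensional convex body $Q$ and
\[
I_k\coloneqq\binom{r+k}{r}\frac1{\vol(Q)}\int_Qg^k,
\]
then $I_k^{1/k}$ is non-increasing for $k\geq 1$. As $I_0=1$, this implies $I_k\leq I_{k-1}I_1$ for all integers $k\geq 1$.

\begin{prop}
\label{p.toric}
If $W$ is spanned by rays and $0<\dim W<n$, then $\sigma(\sF_W)V(\sF_W)\geq 1$.
\end{prop}

\begin{proof}
Put $r\coloneqq\dim W$, $k\coloneqq n-r$, $Q\coloneqq P_W$ and $\sigma\coloneqq\sigma(\sF_W)$. For $x\in Q$, let $P(x)$ be the fibre of $P\to Q$ over $x$, and let $g(x)$ be the $k$-th root of its $k$-dimensional volume. By the Brunn--Minkowski inequality, $g$ is concave. Moreover, $g(0)>0$ since the origin is interior to $P$.

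For $\varepsilon>0$, the Minkowski sum $P+\varepsilon P(0)$ is contained in the polytope obtained from $P$ by moving the facets $P_v$ with $v\notin W$ outwards by the lattice distance $\varepsilon/\tau$. Applying the Brunn--Minkowski inequality in each fibre and then using \eqref{eq.toricc1}, we obtain
\[
\int_Q(g+\varepsilon g(0))^k\leq\vol(P)+\frac\varepsilon\tau\sum_{v\notin W}\vol(P_v)+O(\varepsilon^2)=\Bigl(1+\frac{n\sigma\varepsilon}{\tau}\Bigr)\int_Qg^k+O(\varepsilon^2).
\]
Let $b$ be the barycentre of $Q$. Comparing the terms of order one and applying the inequalities of Berwald and Jensen yields
\begin{equation}
\label{eq.toric1}
\tau g(0)\leq\sigma\,\frac{n\int_Qg^k}{k\int_Qg^{k-1}}=\sigma\frac{I_k}{I_{k-1}}\leq\sigma I_1\leq\sigma(r+1)g(b).
\end{equation}

Choose a boundary point $q$ of $Q$ such that $0=\theta b+(1-\theta)q$ with $0<\theta\leq 1$. Let $G$ be any facet of $Q$ containing $q$. Then $\theta=\ell_G(0)/\ell_G(b)$. The primitive normal vector of $G$ lies in $N\cap W$, so $\ell_G(0)\geq 1/\tau$ by \eqref{eq.canonical}. By concavity and Lemma~\ref{l.barycentre}, we get
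\begin{equation}
\label{eq.toric2}
g(0)\geq\theta g(b)+(1-\theta)g(q)\geq\frac{g(b)}{\tau\ell_G(b)}\geq\frac{(r+1)g(b)}{\tau\Vol(Q)}.
\end{equation}
Combining \eqref{eq.toric1} and \eqref{eq.toric2} gives $\sigma\Vol(Q)\geq 1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.toric}}

The inequality follows from Lemma~\ref{l.toricHN} and Propositions~\ref{p.toric} and~\ref{p.criterion}. Put $t\coloneqq t_{c-1}$ and $i\coloneqq n+1-c$. The weights in \eqref{eq.example} divide $d=2t$, and their sum is $id$. So in that example $H$ is Cartier and $-K_X\sim iH$; in particular, $X$ is Gorenstein and hence canonical. The product of the weights is $d^{n-1}/t$, so $H^n=dt=2t^2$.

Conversely, assume that $H^n=2t^2$. By Proposition~\ref{p.criterion}, the slopes of $\sT_X$ are given by \eqref{eq.y}, so $\tau=i$. For $i-1\leq m\leq n-1$, let $\sF_{W_m}$ be the term of rank $m$ of the Harder--Narasimhan filtration. Proposition~\ref{p.criterion} also shows that Proposition~\ref{p.toric} is an equality for $W_{n-1}$ and $W_{n-2}$. So all the inequalities in \eqref{eq.toric1} and \eqref{eq.toric2} are equalities for these two subspaces. By Lemma~\ref{l.barycentre}, the polytopes $Q\coloneqq P_{W_{n-1}}$ and $Q'\coloneqq P_{W_{n-2}}$ are simplices, of normalised volumes $t$ and $t_{c-2}$, respectively.

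\textit{Step 1. The polytope $P$ is a simplex.} We use the notation of the proof of Proposition~\ref{p.toric} for $W_{n-1}$. Equality in Jensen's inequality means that $g$ is affine. The polytope $P$ is the region between the graphs of a convex function and a concave function on $Q$, whose difference is $g$. So both functions are affine, and exactly two rays lie outside $W_{n-1}$. Moreover, $\theta=n/(it)\leq c/t<1$, so $g(q)=0$.

The rays in $W_{n-1}$ are facet normals of the simplex $Q$. Hence exactly $n-2$ of them lie in $W_{n-2}$. These are also facet normals of the simplex $Q'$, so the heights $w_1,\dots,w_{n-2}$ of $Q$ over the corresponding facets divide $t_{c-2}$. On the other hand, $Q$ has height $t$ over each facet containing $q$, and the origin is at lattice distance $1/i$ from each such facet. If $q$ lay on two facets, then summing the barycentric coordinates of the origin would give
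\[
\frac1{w_1}+\dots+\frac1{w_{n-2}}+\frac2t=i.
\]
This is impossible since $2t_{c-2}/t=2/s_{c-1}$ is not an integer. Thus $q$ is in the relative interior of $G$, and $g$ vanishes on $G$. So the normal vector of $G$ is not a ray. Therefore $P$ has at most $(n-1)+2$ facets, and it is a simplex.

\textit{Step 2. The heights of $P$.} Each $W_m$ contains exactly $m$ rays. Number the rays so that these are the first $m$, and let $w_1,\dots,w_{n+1}$ be the heights of $P$ over the corresponding facets. The $j$-th facet has normalised volume $\Vol(P)/w_j$. So \eqref{eq.toricc1} shows that
\[
(w_1,\dots,w_{n-1})=(1,\dots,1,s_1,\dots,s_{c-1}),\qquad\frac1{w_n}+\frac1{w_{n+1}}=\frac1t.
\]
The lattice distances from the facets map $P$ bijectively onto the simplex
\[
\Sigma\coloneqq\Bigl\{x\in\bR_{\geq 0}^{n+1}\Bigm|\sum_j x_j/w_j=1\Bigr\},
\]
and they embed the affine lattice of $P$ into that of $\Sigma$. It follows that
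\[
2t^2=\Vol(P)\leq\Vol(\Sigma)=\frac{w_1\cdots w_{n+1}}{\lcm(w_1,\dots,w_{n+1})}\leq t\gcd(w_n,w_{n+1})\leq 2t^2.
\]
Hence $w_n=w_{n+1}=2t$, and $P$ is unimodularly equivalent to $\Sigma$, which is the polytope of \eqref{eq.example}. \qed

\begin{proof}[Proof of Theorem~\ref{t.polytope}]
Let $n\coloneqq\dim P$, and let $(X,H)$ be the polarised toric variety of $P$. Then $c\leq n$ and $-K_X\sim(n+1-c)H$. So $X$ is Gorenstein, hence canonical, and Theorem~\ref{t.toric} applies. Forgetting the last coordinate identifies the extremal simplex $\Sigma$ with the $(n-c)$-fold lattice pyramid over the simplex in the statement.
\end{proof}

\section{Case \texorpdfstring{$\Cl(X)=\bZ H$}{Cl(X)=ZH}}
\label{s.factorial}

Theorem~\ref{t.smooth} is the smooth case of the next statement.

\begin{thm}
\label{t.factorial}
Let $(X,H)$ be a polarised Fano variety of dimension $n\geq 2$ and coindex $c\geq 1$. If $X$ is canonical and $\Cl(X)=\bZ H$, then $H^n<e\,c^c$.
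\end{thm}

\begin{proof}
Let $r_j$ and $d_j$ be the ranks and the degrees of the graded pieces of the Harder--Narasimhan filtration of $\sT_X$. The $d_j$ are integers by assumption, and they are positive by Lemma~\ref{l.positive}. All the slopes are at most one: this follows from $c\geq 1$ if $\sT_X$ is semi-stable, and from~\eqref{i.proper} applied to the maximal destabilising subsheaf otherwise. So the integers $x_j\coloneqq r_j-d_j$ are non-negative, and their sum is $c-1$.

For $x\geq 0$, the function $d\mapsto(1+x/d)^{d+x}$ is non-increasing. Moreover, the function $(1+x)\log(1+x)$ is convex and vanishes at $0$, so it is superadditive. Thus~\eqref{i.full} gives
\[
H^n<e\prod_j\Bigl(1+\frac{x_j}{d_j}\Bigr)^{d_j+x_j}\leq e\prod_j(1+x_j)^{1+x_j}\leq e\,c^c.\qedhere
\]
\end{proof}

\end{document}
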